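\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\PN}{\mathcal P(\mathbb N)}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{{\restriction}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\WEP}{\mathsf{wEP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title{A direct proof of the weak Extension Principle}
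\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the weak Extension Principle for \v Cech--Stone remainders of locally compact second countable spaces, assuming only the Open Colouring Axiom.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be locally compact noncompact second countable Hausdorff spaces. Our subject is the structure of continuous maps between their \v Cech--Stone remainders $X^*=\beta X\setminus X$ and $Y^*=\beta Y\setminus Y$.

Remove from $X$ an open set with compact closure, and send the rest into $Y$ by a proper continuous map. Passing to compactifications gives a continuous map $X^*\to Y^*$. Some maps do not arise in this way: constant maps do not, and neither does Dow's embedding of $\N^*$ onto a nowhere dense subset of itself (\cite{Dow}). The weak Extension Principle says that maps with nowhere dense range are the only obstruction. It is due to Farah (\cite[\S4]{FaAQ}), and the general form below is that of Vignati and Yilmaz (\cite{VY}).

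\begin{definition}
The principle $\WEP(X,Y)$ is the following assertion. Whenever $d,\ell\geq1$ and $F\colon (X^*)^d\to(Y^*)^\ell$ is continuous, there are a clopen partition $(X^*)^d=U_0\sqcup U_1$, an open set $V_X\subseteq X$ with compact closure, and a continuous map $G\colon(\beta(X\setminus V_X))^d\to(\beta Y)^\ell$ such that $F[U_0]$ is nowhere dense in $(Y^*)^\ell$ and $G\rs U_1=F\rs U_1$. We write $\WEP$ if this is true for all $X$ and $Y$ as above.
\end{definition}

The Continuum Hypothesis refutes $\WEP(\N,\N)$, by Rudin's construction of nontrivial autohomeomorphisms of $\N^*$ (\cite{Ru}). The positive results assume Todor\v cevi\'c's Open Colouring Axiom $\OCA$ together with Martin's Axiom $\MA$. From these, Farah derived the principle for countable spaces, Vignati showed that homeomorphisms between remainders are trivial (\cite{Vi}), and Vignati and Yilmaz proved $\WEP$ in full (\cite{VY}). Their proof passes to corona $\mathrm C^*$-algebras and starts from liftings built in \cite{Vi}. These in turn rest on the lifting theorem of McKenney and Vignati (\cite{MV}) and on \v Semrl's stability theorem for approximate homomorphisms (\cite{Se}). A second route, through the noncommutative principle of \cite{VYnc}, relies on the same lifting theorems.

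We give a proof that uses none of these results, and no form of Martin's Axiom.

\begin{theorem}\label{thm:main}
$\OCA$ implies $\WEP$.
\end{theorem}

It follows that $\OCA$ alone makes all homeomorphisms between such remainders trivial (Corollary~\ref{cor}). For $\N^*$ this was shown by De Bondt, Farah and Vignati (\cite{DFV}). As far as we know, the general case has so far required Martin's Axiom.

As in \cite{VY}, a $\ZFC$ theorem of Farah reduces the problem to $d=\ell=1$. We prove that case from scratch, in three steps. First, a sequence of disjointly supported bump functions on $Y$ determines a Boolean homomorphism on $\PN$, and such a homomorphism is trivial along some branch of any binary tree (Proposition~\ref{prop:branch}). Secondly, these partial results are merged into a single assignment of an approximate preimage in $X$ to each bump function (Proposition~\ref{prop:preimages}). Thirdly, this assignment respects finite covers, so compactness turns it into a map between the spaces themselves.

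Several ingredients are borrowed. Working with disjointly supported sequences is also the starting point of \cite{Vi,VYnc}. The graph in Lemma~\ref{lem:oca} is Veli\v ckovi\'c's (\cite{Ve}), and Lemma~\ref{lem:borel} is a variant of his results on $\sigma$-Borel liftings, with one category argument on triples in place of the usual stabilisers. The proof of Proposition~\ref{prop:preimages} adapts the uniformisation method of \cite[Proposition~3.7]{DFV} (see also \cite{FaBiba}), with an auxiliary parameter in the manner of Moore (\cite{Mo}). Its use of two nonmeagre families follows De Bondt and Vignati (\cite{DV}). The main simplification is that only \emph{sets} are ever lifted, one sequence of bump functions at a time. No $^*$-homomorphism has to be constructed or perturbed, and the elementary Claim~\ref{cl:cover} takes the place of Ulam stability.

We use $\OCA$ in its original form (\cite{To}): a graph with open edge relation on a separable metrisable space either has an uncountable clique, or its vertex set is a countable union of independent sets. The facts about Baire category that we need are in \cite[\S8]{Ke}, and those about $\beta X$ are in \cite{GJ}.

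\section{Proof of the main result}

Call a subset of $X$ or $Y$ \emph{bounded} if its closure is compact. We write $E\subseteq^*E'$ if $E\setminus E'$ is bounded, and $E=^*E'$ if $E\sd E'$ is bounded. For a bounded open $V_X\subseteq X$ we identify $\beta(X\setminus V_X)$ with $\beta X\setminus V_X$.

We first dispose of powers. The following is \cite[Theorem~3]{FaDim}, for the $\beta\N$-space $Y^*$. It is needed only when $d>1$.

\begin{theorem}[Farah]\label{thm:farah}
If $K$ is compact Hausdorff and $H\colon K^d\to Y^*$ is continuous, then $K^d$ is a finite union of products of clopen sets, on each of which $H$ depends on at most one coordinate.
\end{theorem}

\begin{prp}[cf.\ \cite{VY}]\label{prop:dim}
The case $d=\ell=1$ of $\WEP(X,Y)$ implies $\WEP(X,Y)$.
\end{prp}

\begin{proof}
Let $F=(F_1,\dots,F_\ell)\colon(X^*)^d\to(Y^*)^\ell$ be continuous. By Theorem~\ref{thm:farah} there is a clopen partition $A_1,\dots,A_m$ of $X^*$ such that, on each cell $R=A_{k_1}\times\dots\times A_{k_d}$, each $F_i$ has the form $u\mapsto H^{R,i}(u_{j(R,i)})$. Here $H^{R,i}\colon X^*\to Y^*$ is continuous, being obtained from $F_i$ by fixing the other coordinates. Let $U_0^{R,i}$, $U_1^{R,i}$, $V^{R,i}$ and $G^{R,i}$ witness the principle for $H^{R,i}$.

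Take a continuous $h\colon\beta X\to[1,m]$ equal to $k$ on $A_k$. The set $h^{-1}[\mathbb Z+\frac12]$ is a compact subset of $X$. Let $V_X$ be a bounded open set containing it and every $V^{R,i}$. The sets $\tilde A_k=\{u\in\beta X\setminus V_X: |h(u)-k|<\frac12\}$ form a clopen partition of $\beta X\setminus V_X$. On the product of the $\tilde A_k$ corresponding to $R$, put $G(u)=(G^{R,i}(u_{j(R,i)}))_{i\leq\ell}$.

Let $U_1$ consist of those $u$, in any cell $R$, with $u_{j(R,i)}\in U_1^{R,i}$ for all $i$. Then $U_1$ is clopen and $G=F$ on $U_1$. The image of its complement is covered by the finitely many nowhere dense sets $\{v\in(Y^*)^\ell: v_i\in H^{R,i}[U_0^{R,i}]\}$.
\end{proof}

For the rest of the proof, fix a continuous $F\colon X^*\to Y^*$, and compact sets $X_j\subseteq\inte X_{j+1}$ with union $X$. Bounded continuous functions are identified with their \v Cech--Stone extensions. For every continuous $f\colon Y\to[0,1]$, use Tietze's theorem to choose a continuous $\hat f\colon X\to[0,1]$ that equals $f\circ F$ on $X^*$. Thus:
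\begin{equation}\label{eq:poly}
\parbox{0.85\textwidth}{if a polynomial in $f_1,\dots,f_k$ vanishes at infinity on $Y$, then the same polynomial in $\hat f_1,\dots,\hat f_k$ vanishes at infinity on $X$.}
\end{equation}
We arrange that \emph{for each $j$ there are only countably many restrictions $\hat f\rs X_j$}. To do so, fix a locally finite partition of unity $(h_i)$ on $X$ with compact supports, and a countable subset of $C(X,[0,1])$ that is dense for uniform convergence on compact sets. Then replace $\hat f$ by $\sum_i h_ic_i$, where $c_i$ is in this subset and is within $2^{-i}$ of $\hat f$ on $\supp h_i$.

Let $\B$ be the ring of sets generated by all $X_j$ and all $X_j\cap\{\hat f>r\}$ with $r$ rational. It is countable. Let
\[
\LL=\{E\subseteq X: E\cap X_j\in\B\text{ for all }j\}.
\]
Giving $\B$ the discrete topology, we regard $\LL$ as a closed subspace of $\B^\N$. It is Polish, its Boolean operations are continuous, and its bounded members are the members of $\B$.

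A \emph{homomorphism} is a map $\phi\colon\PN\to\LL$ that preserves $\cup$, $\cap$ and $\setminus$ up to $=^*$, and sends finite sets to bounded sets. It is \emph{trivial on $A\subseteq\N$} if there is a locally finite family of pairwise disjoint sets $L_n\in\B$, for $n\in A$, such that
\[
\phi(b)=^*L_b:=\bigcup_{n\in b}L_n\qquad\text{for all }b\subseteq A.
\]
It is \emph{almost $\sigma$-Borel} if there are Borel maps $\theta_k\colon\PN\to\LL$, for $k\in\N$, such that for comeagre many $b$ we have $\phi(b)=^*\theta_k(b)$ for some $k$.

A \emph{tree of blocks} is a family $(I_\sigma)_{\sigma\in2^{<\N}}$ of pairwise disjoint finite subsets of $\N$. For $z\in2^\N$ we put $I(z)=\bigcup_nI_{z\rs n}$. Distinct branches give sets with finite intersection.

\begin{lemma}\label{lem:oca}
Assume $\OCA$. If $\phi$ is a homomorphism and $(J_\sigma)$ is a tree of blocks, then the homomorphism $b\mapsto\phi(b\cap J(z))$ is almost $\sigma$-Borel for some $z$.
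\end{lemma}

\begin{proof}
For $\xi=(z,b)\in2^\N\times\PN$, partition $\phi(J(z))$ into
\[
\xi^+=\phi(J(z))\cap\phi(b\cap J(z))\quad\text{and}\quad\xi^-=\phi(J(z))\setminus\xi^+.
\]
Call $\xi=(z,b)$ and $\eta=(z',b')$ \emph{compatible} if $z\neq z'$ and the sets $b$ and $b'$ agree on $J(z)\cap J(z')$. Join them by an edge if they are compatible and $(\xi^+\cap\eta^-)\cup(\xi^-\cap\eta^+)\neq\emptyset$. This graph is open when $\xi$ is identified with $(\xi,\xi^+,\xi^-)\in2^\N\times\PN\times\LL^2$.

Suppose there is an uncountable clique, and let $c$ be the union of the sets $b\cap J(z)$ over its members. Each member $\xi=(z,b)$ satisfies $c\cap J(z)=b\cap J(z)$, so $\xi^+\setminus\phi(c)$ and $\xi^-\cap\phi(c)$ are contained in some $X_j$. As $\B$ is countable, two members have the same $j$ and the same pair $(\xi^+\cap X_j,\xi^-\cap X_j)$. These two are not joined, a contradiction.

By $\OCA$, then, $2^\N\times\PN$ is a union of independent sets $\mathcal X_k$, for $k\in\N$. From now on we use the ordinary product topology. For each $k$ and $j$, split $\mathcal X_k$ into countably many \emph{$(k,j)$-classes} according to the value of $(\xi^+\cap X_j,\xi^-\cap X_j)$. Let $M$ be the union of the boundaries of the closures of all the classes. It is meagre, so by the Kuratowski--Ulam theorem we can fix $z$ such that the sets
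\[
H_k=\{b:(z,b)\in\mathcal X_k\setminus M\}
\]
have comeagre union.

We check that $b\mapsto(z,b)^+$ is continuous on $H_k$. Fix $b\in H_k$ and $j$. The $(k,j)$-class of $(z,b)$ is dense in a neighbourhood of $(z,b)$, which we may take of the form
\[
\{(z',b'):z'\rs n=z\rs n,\ b'\cap T=b\cap T\},\qquad T\supseteq\textstyle\bigcup_{i\leq n}J_{z\rs i}\text{ finite}.
\]
Pick a member $\eta=(z',b')$ of the class in this neighbourhood with $z'(n)\neq z(n)$. If $c\in H_k$ and $c\cap T=b\cap T$, then $(z,c)$ is compatible with $\eta$, but is not joined to it. Both $(z,c)^\pm$ and $\eta^\pm$ induce partitions of $\phi(J(z))\cap X_j$, so these partitions coincide. Hence $(z,c)^+\cap X_j=\eta^+\cap X_j=(z,b)^+\cap X_j$, as required.

A continuous map from $H_k$ to $\LL$ extends continuously to a $G_\delta$ set (\cite[Theorem~3.8]{Ke}), and hence to a Borel map $\theta_k$ on $\PN$.
\end{proof}

The next lemma is a theorem of $\ZFC$.

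\begin{lemma}\label{lem:borel}
Let $\phi$ be an almost $\sigma$-Borel homomorphism, and let $(A_i)$ be an uncountable family of subsets of $\N$ with pairwise finite intersections. Then $\phi$ is trivial on some $A_i$.
\end{lemma}

\begin{proof}
Let $(\theta_k)$ be as in the definition. The \emph{splice} of a triple $(a,b,c)\in\PN^3$ is $s=(a\cap b)\cup(c\setminus a)$. Splicing is continuous and open, so preimages of meagre sets are meagre. Since $\phi$ is a homomorphism, for comeagre many triples there are $N\in\N$ and maps $\theta,\mu,\nu,\rho$ among the $\theta_k$ such that $\theta(s)=^*\phi(s)$ and
\begin{equation}\label{eq:splice}
\theta(s)=(\mu(a)\cap\nu(b))\cup(\rho(c)\setminus\mu(a))\quad\text{outside }X_N.
\end{equation}
Fix one choice of $N,\theta,\mu,\nu,\rho$ that works for a nonmeagre set $\mathcal S$ of triples. Condition \eqref{eq:splice} is Borel. So there is a basic open set $Q$, determined by the coordinates below some $m$, such that $\mathcal S\cap Q$ is nonmeagre and \eqref{eq:splice} holds on a comeagre subset of $Q$. Let $C\subseteq\PN$ be a comeagre set such that $\theta\rs C$ is continuous.

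A \emph{variant} of a set, or of a triple, is the result of finitely many changes at coordinates $\geq m$. Choose $(a_0,b_0,c_0)\in Q$ all of whose variants satisfy \eqref{eq:splice} and have their splice in $C$. Let $s_0$ be its splice. Given any variants $a$ of $a_0$ and $s$ of $s_0$, there are variants $b$ of $b_0$ and $c$ of $c_0$ such that $(a,b,c)$ has splice $s$.

Fix $x\notin X_N$. Say that $n\geq m$ \emph{matters to $x$} if $x\in\theta(s)\sd\theta(s\sd\{n\})$ for some variant $s$ of $s_0$. At most one number matters to $x$. Indeed, given distinct $n,n'\geq m$, take a variant $a$ of $a_0$ with $n\in a$ and $n'\notin a$. If $x\in\mu(a)$, then \eqref{eq:splice} shows that changing $c$ has no effect on whether $x\in\theta(s)$, so $n'$ does not matter. If $x\notin\mu(a)$, then changing $b$ has no effect, so $n$ does not matter.

For $n\geq m$, the set of points to which $n$ matters is therefore
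\[
L_n=\bigl(\theta(s_0)\sd\theta(s_0\sd\{n\})\bigr)\setminus X_N\in\LL.
\]
Put $L_n=\emptyset$ for $n<m$. The $L_n$ are pairwise disjoint, and they form a locally finite family because $\theta\rs C$ is continuous at $s_0$. Outside $X_N$, the set $\theta(s)\sd L_s$ is the same for all variants $s$ of $s_0$. By continuity, it is the same for all $s\in C$ that agree with $s_0$ below $m$. The splices of members of $\mathcal S\cap Q$ form a nonmeagre set, so
\[
\psi(s)=\phi(s)\sd L_s
\]
is constant modulo $=^*$ on a nonmeagre set $H$, say with value $E$.

\emph{The map $\psi$ takes countably many values modulo $=^*$.} It preserves $\sd$ up to $=^*$, so for each $b$ it takes the value $E\sd\psi(b)$ on the nonmeagre set $\{s\sd b:s\in H\}$. Hence, for some $k$, the Borel set
\[
\{s:\theta_k(s)\sd L_s=^*E\sd\psi(b)\}
\]
is nonmeagre. For fixed $k$, inequivalent values of $\psi(b)$ give disjoint sets, and a family of pairwise disjoint nonmeagre Borel sets is countable.

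\emph{Only finitely many $L_n$ are unbounded.} Otherwise, for each unbounded $L_n$ choose an ultrafilter $\mathcal U_n$ on $X$ that contains $L_n$ and no bounded set. Take an uncountable almost disjoint family of infinite sets $A$ of such indices. Each $\mathcal U_n$ contains $\phi(A)$ for at most one $A$ in the family, so we can fix $A$ with $\phi(A)\notin\mathcal U_n$ for all $n\in A$. For $b\subseteq A$ and $n\in A$ we then have $\psi(b)\in\mathcal U_n$ if and only if $n\in b$. This gives uncountably many inequivalent values of $\psi$, a contradiction.

Replace the unbounded $L_n$ by $\emptyset$. The resulting $\psi$ still takes countably many values modulo $=^*$. If the lemma fails, each $A_i$ has a subset $b_i$ with $\psi(b_i)$ unbounded. Choose three indices $i$ for which $\psi(b_i)$ has the same value $E'$ modulo $=^*$. Then $E'\subseteq^*\phi(b_i)\cup L_{b_i}$ for each of them. So, up to a bounded set, each point of $E'$ lies in two of the sets $\phi(b_i)$ or in two of the sets $L_{b_i}$. All these intersections are bounded, and hence so is $E'$, a contradiction.
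\end{proof}

\begin{prp}\label{prop:branch}
Assume $\OCA$. If $\phi$ is a homomorphism and $(I_\tau)$ is a tree of blocks, then $\phi$ is trivial on $I(w)$ for some $w\in2^\N$.
\end{prp}

\begin{proof}
Let $J_\sigma$ be the union of those $I_\tau$ for which the digits of $\tau$ in even positions spell $\sigma$. Take $z$ from Lemma~\ref{lem:oca}. The set $J(z)$ contains $I(w)$ for each of the uncountably many $w$ whose digits in even positions spell $z$. Apply Lemma~\ref{lem:borel} to these sets $I(w)$ and the homomorphism $b\mapsto\phi(b\cap J(z))$.
\end{proof}

We now return to $F$. We shall twice use the following observation, which holds because each $x_n$ lies in finitely many $E_m$ and each $E_m$ contains finitely many $x_n$.
\begin{equation}\label{eq:thin}
\parbox{0.85\textwidth}{If $x_n\to\infty$ in $X$ and $(E_n)$ is a locally finite sequence of bounded sets, then there is an infinite set of indices $B$ such that $x_n\notin E_m$ for all distinct $m,n\in B$.}
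\end{equation}

Let $(O_n)$ be a locally finite sequence of pairwise disjoint bounded open subsets of $Y$. Let $T_n$ be a countable set of continuous functions $Y\to[0,1]$ vanishing outside $O_n$, with $0\in T_n$. Give $P=\prod_nT_n$ the product of the discrete topologies. For $p\in P$ and $B\subseteq\N$, write $p_B=\sum_{n\in B}p_n$ and $\hat p_B=\widehat{p_B}$.

Put $\eps=1/20$, and let $\D$ be the countable set of all functions $\hat f\chi_L$ with $L\in\B$. Call $p\in P$ \emph{good} if there are $g^p_n\in\D$ such that the sets $\{g_n^p>0\}$ are pairwise disjoint and locally finite, and
\begin{equation}\label{eq:good}
\limsup_{x\to\infty}\Bigl|\hat p_B(x)-\sum_{n\in B}g^p_n(x)\Bigr|\leq\eps\qquad\text{for all }B\subseteq\N.
\end{equation}
Fix such a sequence $g^p$ for each good $p$, and let $\mathcal G$ be the set of good sequences. Norms below are supremum norms.

\begin{lemma}\label{lem:good}
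Assume $\OCA$.
\begin{enumerate}
\item Let $q\in P$ and let $(I_\tau)$ be a tree of blocks. For some $w\in2^\N$, the sequence $q^w$ that equals $q$ on $I(w)$ and $0$ elsewhere is good.
\item $\mathcal G$ is nonmeagre in $P$.
\item If $p,q\in\mathcal G$, then $\|g^p_n-g^q_n\|\leq3\eps$ for all but finitely many $n$ with $p_n=q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W=\{\hat q_\N>\eps\}$ and $\phi(B)=W\cap\{\hat q_B>\eps/2\}$. By \eqref{eq:poly}, $\hat q_B(\hat q_\N-\hat q_B)$ vanishes at infinity. It follows that $\hat q_B-\hat q_\N\chi_{\phi(B)}$ vanishes at infinity on $W$. For disjoint $B$ and $C$ we have $q_{B\cup C}=q_B+q_C$, so $\chi_{\phi(B\cup C)}=\chi_{\phi(B)}+\chi_{\phi(C)}$ outside a bounded set. Also $\phi(B)$ is bounded when $B$ is finite. Thus $\phi$ is a homomorphism. Off $W$ we have $\hat q_B\leq\hat q_\N+o(1)\leq\eps+o(1)$, so altogether
\[
\limsup_{x\to\infty}|\hat q_B-\hat q_\N\chi_{\phi(B)}|\leq\eps.
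\]
By Proposition~\ref{prop:branch}, $\phi$ is trivial on some $I(w)$, with witnesses $L_n$. The functions $\hat q_\N\chi_{L_n}$ for $n\in I(w)$, and $0$ for the other $n$, show that $q^w$ is good.

(2) Let $\mathcal O_j\subseteq P$ be dense and open for $j\in\N$. List $2^{<\N}$ in order of nondecreasing length. In this order we choose consecutive intervals $I_\sigma$ and the values of $q\in P$ on them. At stage $\sigma$, take the finite sequence, defined on the intervals chosen so far, that equals $q$ on $I_\tau$ for $\tau\subsetneq\sigma$ and is $0$ elsewhere. Extend it properly to a finite sequence all of whose extensions lie in $\mathcal O_{|\sigma|}$. The new part defines $I_\sigma$ and $q\rs I_\sigma$. In the end every $q^w$ lies in $\bigcap_j\mathcal O_j$, and one of them is good by (1).

(3) Otherwise, for infinitely many $n$ with $p_n=q_n$ there is $x_n$ such that $|g^p_n(x_n)-g^q_n(x_n)|>3\eps$. The sets $E_n=\{g_n^p+g_n^q>0\}$ are locally finite, so $x_n\to\infty$. Take $B$ as in \eqref{eq:thin}. For $n\in B$, the sums $\sum_{m\in B}g^p_m$ and $\sum_{m\in B}g^q_m$ differ at $x_n$ by more than $3\eps$. Since $p_B=q_B$, this contradicts \eqref{eq:good}.
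\end{proof}

The sets $S_n(t)$ below should be thought of as the preimages of $\{t>1/2\}$ under the map we are looking for.

\begin{prp}\label{prop:preimages}
Assume $\OCA$. There are bounded sets $S_n(t)\subseteq X$, for $n\in\N$ and $t\in T_n$, with the following property. For every $q\in P$, every infinite $A\subseteq\N$ has an infinite subset $B$ such that $(S_n(q_n))_{n\in B}$ is locally finite and
\begin{equation}\label{eq:sandwich}
\{\hat q_C>0.9\}\subseteq^*\bigcup_{n\in C}S_n(q_n)\subseteq^*\{\hat q_C>0.1\}\qquad\text{for all }C\subseteq B.
\end{equation}
\end{prp}

\begin{proof}
Say that $p,p'\in\mathcal G$ \emph{conflict at $n$} if $p_n=p'_n$ and $\|g^p_n-g^{p'}_n\|>6\eps$. We first find a nonmeagre subset of $\mathcal G$ on which the number of conflicts is bounded.

Let $Z$ be the space of all sequences $\zeta=(z(j),u(j))_{j\in\N}$ with $z(j)\in\{0,1\}$, $u(j)\subseteq\N$ and $|u(j)|=4^{j+1}$. Join $(p,\zeta)$ and $(p',\zeta')$ in $\mathcal G\times Z$ if $z\neq z'$ and, for the least $j$ with $z(j)\neq z'(j)$,
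\[
u(j)=u'(j)\quad\text{and}\quad p\text{ and }p'\text{ conflict at every }n\in u(j).
\]
This graph is open when $(p,\zeta)$ is identified with the point $(p,g^p,\zeta)$ of a countable product of countable discrete spaces.

Suppose $\mathcal K$ is an uncountable clique. Say that $\sigma\in2^j$ \emph{splits} a subset of $\mathcal K$ if it has members with $z\supseteq\sigma0$ and members with $z\supseteq\sigma1$. If $\sigma$ splits $\mathcal K$, every member of the first kind is joined to every member of the second. Hence $u(j)$ and $p\rs u(j)$ are the same for all members with $z\supseteq\sigma$; call them $u_\sigma$ and $p^\sigma$. Since $\sum_{i\leq j}4^i<4^{j+1}$, we can choose, by recursion on $|\sigma|$, pairwise distinct numbers
\[
n(\sigma,\tau)\in u_\sigma\qquad(\sigma\text{ splits }\mathcal K,\ \tau\in2^{|\sigma|}).
\]
Let $I_\tau$ be the set of all $n(\sigma,\tau)$ with this $\tau$, and let $q\in P$ agree with $p^\sigma$ at each $n(\sigma,\tau)$. By Lemma~\ref{lem:good}(1), some $r=q^w$ is good. By Lemma~\ref{lem:good}(3), there are $N$ and an uncountable $\mathcal K'\subseteq\mathcal K$ such that $\|g_n^p-g_n^r\|\leq3\eps$ whenever $(p,\zeta)\in\mathcal K'$, $n\geq N$ and $p_n=r_n$. Infinitely many $\sigma$ split $\mathcal K'$, so one of them has $n=n(\sigma,w\rs|\sigma|)\geq N$. Two members of $\mathcal K'$ on opposite sides of $\sigma$ conflict at $n$, and both agree with $r$ at $n$. This violates the triangle inequality.

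By $\OCA$, $\mathcal G\times Z$ is a union of independent sets $\mathcal X_k$, for $k\in\N$. By the Baire category theorem in $Z$, for each $p\in\mathcal G$ there are $k$ and a finite initial segment $\lambda$ such that $\{\zeta:(p,\zeta)\in\mathcal X_k\}$ is dense among the extensions of $\lambda$. By Lemma~\ref{lem:good}(2), one pair $(k,\lambda)$ serves for all $p$ in a nonmeagre set $\mathcal G'$. Let $j$ be the length of $\lambda$. If $p,p'\in\mathcal G'$ conflicted at every element of a set $u$ of size $4^{j+1}$, then suitable extensions of $\lambda^\frown(0,u)$ and $\lambda^\frown(1,u)$ would give an edge inside $\mathcal X_k$. So any two members of $\mathcal G'$ have fewer than $4^{j+1}$ conflicts.

We can therefore choose nonmeagre sets $\mathcal Y,\mathcal Y'\subseteq\mathcal G'$ that maximise the size of
\[
\Delta=\{n:\text{every }p\in\mathcal Y\text{ conflicts at }n\text{ with every }p'\in\mathcal Y'\}.
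\]
There is a basic open set in every nonempty open subset of which $\mathcal Y'$ is nonmeagre. Let $N$ exceed the coordinates that determine it, and all elements of $\Delta$. For $n\geq N$ and $t\in T_n$, since $\D$ is countable, there is $h_{n,t}\in\D$ such that
\[
\{p'\in\mathcal Y':p'_n=t\text{ and }g^{p'}_n=h_{n,t}\}
\]
is nonmeagre. By maximality, $\{p\in\mathcal Y:p_n=t\text{ and }\|g^p_n-h_{n,t}\|>6\eps\}$ is meagre. Removing these countably many sets from $\mathcal Y$ leaves a nonmeagre set $\mathcal Y''$. Put $S_n(t)=\{h_{n,t}>1/2\}$ for $n\geq N$, and $S_n(t)=\emptyset$ for $n<N$.

Given $q$ and $A$, the set $B=\{n\in A:n\geq N,\ p_n=q_n\}$ is infinite for comeagre many $p$. Fix such a $p$ in $\mathcal Y''$. As $6\eps=0.3$, for $n\in B$ we have
\[
\{g^p_n>0.8\}\subseteq S_n(q_n)\subseteq\{g_n^p>0.2\}.
\]
This gives local finiteness. It also gives \eqref{eq:sandwich}, by \eqref{eq:good}, since $q_C=p_C$ for $C\subseteq B$ and the sets $\{g_n^p>0\}$ are disjoint.
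\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dim} it is enough to treat our fixed map $F$. Take nonempty compact sets $Y_n\subsetneq\inte Y_{n+1}$ with union $Y$, and let $Y_{-1}=Y_{-2}=\emptyset$. Put
\[
K_n=Y_n\setminus\inte Y_{n-1}\quad\text{and}\quad O_n=\inte Y_{n+1}\setminus Y_{n-2}.
\]
The nonempty compact sets $K_n\subseteq O_n$ cover $Y$, and $O_m\cap O_n=\emptyset$ when $|m-n|\geq3$. For a function $t$, write $t^\circ=\inte\{t=1\}$. By second countability there is a countable set $T_n\ni0$ of continuous functions $Y\to[0,1]$, with compact supports inside $O_n$, such that whenever $K\subseteq U\subseteq O_n$ with $K$ compact and $U$ open, some $t\in T_n$ has $K\subseteq t^\circ$ and $\supp t\subseteq U$.

Apply Proposition~\ref{prop:preimages} separately to the three residue classes of $n$ modulo $3$. We obtain sets $S_n(t)$ for all $n$, and the conclusion of the proposition holds with $B$ inside a single class. That conclusion passes to infinite subsets of $B$, so it can be arranged for finitely many sequences $q$ at once.

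\begin{claim}\label{cl:cover}
There is $n_0$ such that for all $n\geq n_0$, $m\geq1$ and $t,t_1,\dots,t_m\in T_n$,
\[
\supp t\subseteq t_1^\circ\cup\dots\cup t_m^\circ\quad\text{implies}\quad S_n(t)\subseteq S_n(t_1)\cup\dots\cup S_n(t_m).
\]
\end{claim}

\begin{proof}
Suppose the case $m=2$ fails for infinitely many $n$. For these $n$ choose $q_n,q_n',q_n''\in T_n$ and $x_n$ with
\[
\supp q_n\subseteq(q_n')^\circ\cup(q_n'')^\circ\quad\text{and}\quad x_n\in S_n(q_n)\setminus(S_n(q_n')\cup S_n(q_n'')).
\]
Take an infinite set $B$ of such $n$ that works for all three sequences. Then $x_n\to\infty$ along $B$. By \eqref{eq:thin} we may assume that no $x_n$ with $n\in B$ lies in $\bigcup_{k\in B}(S_k(q'_k)\cup S_k(q''_k))$. By \eqref{eq:sandwich}, for large $n\in B$ we have $\hat q_B(x_n)>0.1$, $\hat q'_B(x_n)\leq0.9$ and $\hat q''_B(x_n)\leq0.9$. But $q_B(1-q'_B)(1-q''_B)=0$, contradicting \eqref{eq:poly}.

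So the case $m=2$, which includes $m=1$, holds for all $n\geq n_0$, for some $n_0$. The rest follows by induction on $m$: choose $t'\in T_n$ with $\supp t\setminus t_m^\circ\subseteq(t')^\circ$ and $\supp t'\subseteq t_1^\circ\cup\dots\cup t_{m-1}^\circ$, and use $S_n(t)\subseteq S_n(t')\cup S_n(t_m)$.
\end{proof}

Fix $e_n\in T_n$ with $K_n\subseteq e_n^\circ$. For $n\geq n_0$ let
\[
\Gamma_n=\{(x,y)\in S_n(e_n)\times O_n: x\in S_n(t)\text{ for all }t\in T_n\text{ with }y\in t^\circ\}.
\]
Every $x\in S_n(e_n)$ is the first coordinate of a point of $\Gamma_n$. Otherwise the sets $t^\circ$ with $x\notin S_n(t)$ would cover $O_n$, finitely many of them would cover $\supp e_n$, and this would contradict Claim~\ref{cl:cover}.

The sequence $(S_n(e_n))_n$ is locally finite, because each of its subsequences has a locally finite subsequence. So is $(O_n)_n$. Hence $\Gamma=\bigcup_{n\geq n_0}\overline{\Gamma_n}$ is closed in $X\times Y$, and both of its projections are proper maps. Let $V\subseteq X$ be its first projection. This is a closed set containing $S_n(e_n)$ for $n\geq n_0$, so by \eqref{eq:sandwich},
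\begin{equation}\label{eq:complete}
\text{every infinite }A\subseteq\N\text{ has an infinite subset }B\text{ with }\{\hat e_B>0.9\}\subseteq^*V.
\end{equation}

\begin{claim}\label{cl:lift}
For every continuous $f\colon Y\to[0,1]$, we have $\hat f(x)-f(y)\to0$ as $(x,y)\to\infty$ in $\Gamma$.
\end{claim}

\begin{proof}
Suppose not. By continuity there are points $(x_n,y_n)\in\Gamma_n$, for $n$ in an infinite set $A$, with $f(y_n)\to c$ and $\hat f(x_n)\to c'\neq c$. Choose $q_n\in T_n$ such that $y_n\in q_n^\circ$ and $|f-f(y_n)|<2^{-n}$ on $\supp q_n$. Then $x_n\in S_n(q_n)$. Take $B\subseteq A$ as in Proposition~\ref{prop:preimages}. The function $q_B(f-c)$ vanishes at infinity, and hence so does $\hat q_B(\hat f-c)$. But $\hat q_B(x_n)>0.1$ for large $n\in B$, so $c'=c$, a contradiction.
\end{proof}

\begin{claim}\label{cl:graph}
There is a bounded open set $V_X\subseteq X$ that contains the boundary of $V$, and outside which $\Gamma$ is the graph of a function.
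\end{claim}

\begin{proof}
Suppose $(x_k,y_k),(x_k,y_k')\in\Gamma$, with $x_k\to\infty$ and $y_k\neq y_k'$. Both $y_k$ and $y_k'$ tend to infinity. After passing to a subsequence, $\{y_k:k\in\N\}$ and $\{y_k':k\in\N\}$ are disjoint closed sets. A function $f$ separating them contradicts Claim~\ref{cl:lift}.

Now suppose $x_k\to\infty$ are boundary points of $V$, and choose $y_k$ with $(x_k,y_k)\in\Gamma$. Apply \eqref{eq:complete} to the set of those $n$ for which $K_n$ contains some $y_k$. Then $e_B(y_k)=1$ for infinitely many $k$. By Claim~\ref{cl:lift}, infinitely many $x_k$ lie in the open set $\{\hat e_B>0.9\}\subseteq^*V$. So some $x_k$ is interior to $V$, a contradiction.
\end{proof}

The sets $V_1=V\setminus V_X$ and $V_0=X\setminus(V\cup V_X)$ are closed and partition $X\setminus V_X$. Let $U_i$ be the set of points of $X^*$ in the closure of $V_i$. Then $X^*=U_0\sqcup U_1$ is a clopen partition. Over $V_1$, the set $\Gamma$ is the graph of a map $\gamma\colon V_1\to Y$, which is continuous and proper because the projections of $\Gamma$ are proper. Extend $\gamma$ by a constant on $V_0$, and let $G\colon\beta(X\setminus V_X)\to\beta Y$ be the \v Cech--Stone extension. By Claim~\ref{cl:lift}, $f(G(u))=\hat f(u)=f(F(u))$ for all $u\in U_1$ and all continuous $f\colon Y\to[0,1]$. Thus $G\rs U_1=F\rs U_1$.

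It remains to show that the compact set $F[U_0]$ has empty interior in $Y^*$. If it does not, there is an open $O\subseteq\beta Y$ meeting $Y^*$ with $\overline O\cap Y^*\subseteq F[U_0]$. Apply \eqref{eq:complete} to the infinite set $\{n:O\cap K_n\neq\emptyset\}$, and let $v\in Y^*$ be in the closure of $O\cap\bigcup_{n\in B}K_n$. Then $v=F(u)$ for some $u\in U_0$, and $\hat e_B(u)=e_B(v)=1$. So $u$ is in the closure of $\{\hat e_B>0.9\}\subseteq^*V_1$. This puts $u$ in $U_1$, a contradiction.
\end{proof}

We end with the consequence for homeomorphisms, which Vignati obtained from $\OCA$ and $\MA$ in \cite{Vi}.

\begin{corollary}\label{cor}
Assume $\OCA$. Every homeomorphism $F\colon X^*\to Y^*$ is induced by a homeomorphism between closed subsets of $X$ and $Y$ with bounded complements.
\end{corollary}

\begin{proof}
In the proof above, $F[U_0]$ is both open and nowhere dense, so $U_0=\emptyset$. Hence $F$ is induced by a proper continuous map $\gamma$ defined on a closed set with bounded complement. Likewise, $F^{-1}$ is induced by such a map $\delta$. The compositions $\delta\circ\gamma$ and $\gamma\circ\delta$ induce the identity on the remainders. By the separation argument in Claim~\ref{cl:graph}, each is the identity outside a bounded set. So $\gamma$ restricts to the required homeomorphism from $\{x:\delta(\gamma(x))=x\}$ onto $\{y:\gamma(\delta(y))=y\}$.
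\end{proof}

\end{document}
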